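\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbb{B}^{n}}
\newcommand{\hn}{\mathbb{H}^{n}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\la}{\lambda}
\newcommand{\dv}{\,{\rm d}v}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\bz}{\mathbf{z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Stability of Struwe's decomposition on the hyperbolic space]
{A short proof of the sharp stability of Struwe's decomposition on the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

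\begin{abstract}
Mancini and Sandeep identified the positive finite energy solutions of
\[
-\Delta_{\bn}u-\la u=|u|^{p-1}u
\]
on the hyperbolic space as the translates of one radial function. These are the
\emph{hyperbolic bubbles}. For $p>2$, Bhakta, Ganguly, Karmakar and Mazumdar proved that,
near a sum of weakly interacting bubbles, the $H^{-1}$-norm of
$\Delta_{\bn}u+\la u+|u|^{p-1}u$ controls linearly both the distance of $u$ from such sums
and the interaction of the bubbles.

In this article we prove their theorem, for any number of bubbles and in its whole range of
parameters, by a single compactness argument. In the half-space model, seen from a given
bubble, the tails of all distant bubbles of greater height are asymptotically positive
multiples of one and the same power of $x_n$. Their effects therefore cannot cancel, and a
scaling identity detects them.
\end{abstract}

\maketitle

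\section{Introduction}

This article concerns the stability of the Poincar\'e-Sobolev equation near a sum of several
bubbles. We write $\bn$ for the ball model of the hyperbolic space, $d$ for its distance and
${\rm d}v$ for its volume element.

\subsection{The Poincar\'e-Sobolev equation}
Let $n\geq3$, $1<p\leq\frac{n+2}{n-2}$ and $\la<\frac{(n-1)^2}{4}$. The scalar product
\[
\langle u,w\rangle_\la=\int_{\bn}\big(\langle\nabla_{\bn}u,\nabla_{\bn}w\rangle_{\bn}-\la uw\big)\dv
\]
induces an equivalent norm $\|\cdot\|_\la$ on $H^1=H^1(\bn)$. The Poincar\'e and
Poincar\'e-Sobolev inequalities (see \cite{MS}) state that
\begin{equation}\label{PS}
\|u\|_{L^2}+\|u\|_{L^{p+1}}\leq C(n,\la,p)\,\|u\|_\la\qquad\text{for all }u\in H^1.
\end{equation}
The Euler-Lagrange equation of the second of these is
\begin{equation}\label{eq}
-\Delta_{\bn}u-\la u=|u|^{p-1}u,\qquad u\in H^1.
\end{equation}
We work under the hypothesis
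\begin{equation}\tag{H1}\label{H1}
\begin{cases}
n\geq3,\quad 1<p<\frac{n+2}{n-2},\quad \la<\frac{(n-1)^2}{4},&\text{or}\\[3pt]
n\geq4,\quad p=\frac{n+2}{n-2},\quad \frac{n(n-2)}{4}<\la<\frac{(n-1)^2}{4}.
\end{cases}
\end{equation}
Mancini and Sandeep \cite{MS} showed that in this range there is a positive, strictly
decreasing function $U$ on $[0,\infty)$ such that the positive solutions of \eqref{eq} are
exactly the smooth functions
\[
\calu[z](x)=U(d(x,z)),\qquad z\in\bn.
\]
They are called \emph{hyperbolic bubbles}. Their exponential rate of decay is
\[
c=\frac{n-1+\sqrt{(n-1)^2-4\la}}{2}>\frac{n-1}{2}.
\]

\subsection{The quantitative stability problem}
For the critical equation $-\Delta u=u^{\frac{n+2}{n-2}}$ in $\R^n$, Struwe's theorem \cite{St}
says that a nonnegative approximate solution of bounded energy is close to a sum of
Aubin-Talenti bubbles. The problem is to estimate this closeness by the error in the equation.
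A linear estimate was found by Ciraolo, Figalli and Maggi \cite{CFM} for one bubble. Figalli and
Glaudo \cite{FG} obtained it for several bubbles when $3\leq n\leq5$, and disproved it when
$n\geq6$. The optimal rates for $n\geq6$ are due to Deng, Sun and Wei \cite{DSW}. Chen, Fan and
Liao \cite{CFL} solved the corresponding problem for $-\Delta u+u=|u|^{p-1}u$.

\subsection{Known results in the hyperbolic space}
The analogue of Struwe's theorem for \eqref{eq} was proved by Bhakta and Sandeep \cite{BS}.
Bhakta, Ganguly, Karmakar and Mazumdar made it quantitative, for one bubble in \cite{BGKM1} and
for several hyperbolic bubbles in \cite{BGKM2}. In the latter paper they established a linear
estimate for $p>2$ and constructed counterexamples for $1<p\leq2$. Recently Wei, Yan and Yang
\cite{WYY} treated, for the critical exponent, the sum of one hyperbolic and one concentrating
Euclidean bubble. For sums of hyperbolic bubbles they rely on the theorem of \cite{BGKM2}, and we
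know of no other proof of it.

\subsection{Main result of the article}
\begin{definition}
The bubbles $\calu[z_1],\dots,\calu[z_N]$ are \emph{$\delta$-interacting} if
$e^{-c\,d(z_i,z_k)}\leq\delta$ whenever $i\neq k$.
\end{definition}

Set $\Gamma(u)=\|\Delta_{\bn}u+\la u+|u|^{p-1}u\|_{H^{-1}}$. We give a new proof of the following
result, which is \cite[Theorem 1.1]{BGKM2}.

\begin{theorem}\label{main}
Assume \eqref{H1} and $p>2$ (so that $3\leq n\leq5$), and let $N\geq1$. There are $\delta,C>0$,
depending only on $n,\la,p,N$, with the following property. If $u\in H^1(\bn)$ satisfies
\[
\Big\|u-\sum_{i=1}^N\tilde\calu_i\Big\|_\la\leq\delta
\]
for some $\delta$-interacting hyperbolic bubbles $\tilde\calu_1,\dots,\tilde\calu_N$, then one
can find hyperbolic bubbles $\calu_1,\dots,\calu_N$ for which
\[
\Big\|u-\sum_{i=1}^N\calu_i\Big\|_\la\leq C\,\Gamma(u)
\qquad\text{and}\qquad
\int_{\bn}\calu_i^p\,\calu_k\dv\leq C\,\Gamma(u)\quad\text{for all }i\neq k.
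\]
\end{theorem}

Beyond textbook material, the proof uses \eqref{PS}, the existence of the bubble \cite{MS} and
its non-degeneracy \cite{GS}. These facts involve only one bubble, and they are also used in
\cite{BGKM2}. No result of \cite{BGKM1,BGKM2} is needed. The argument is by contradiction, so it
does not give numerical values for $\delta$ and $C$.

\subsection{Main hurdle, novelty and strategy of the proof}
\begin{itemize}
\item The hurdle is to bound the interaction by $\Gamma(u)$, because the forces exerted on one
bubble by the others may cancel. In \cite[Sections 4--8]{BGKM2} this is overcome by two- and
three-bubble integral estimates, a signed estimate for derivatives of bubbles, a geometric lemma
on the position of the centres, and an induction over the bubbles. The remainder is then handled
by a localized spectral inequality.

\item We divide the equation by the sum of the two quantities to be estimated, the remainder and
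the interaction, and take a weak limit around each centre. This gives one linear equation per
bubble. Its solvability condition bounds the interaction, and the description of its kernel
bounds the remainder. Only a pointwise limit of the interaction term has to be computed, so no
expansion with error estimates is required.

\item We use the half-space model and look at the \emph{lowest} bubble whose interaction survives
in the limit. The tails of all higher bubbles converge to multiples of $x_n^c$, wherever their
centres lie. Everything then depends on the single function $W=\calu^{p-1}x_n^c$, where $\calu$
is a fixed bubble. It belongs to $L^2$ because $p>2$, and by scaling it is not orthogonal to the
kernel of the linearized operator.

\item Several ideas come from earlier work. Figalli and Glaudo \cite{FG} order Euclidean bubbles
by concentration and test with the dilation derivative of the most concentrated one. Our choice
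of the lowest bubble is the counterpart of this, since Euclidean dilations are isometries of the
half-space. An extremal centre is also selected, in other ways, in \cite{BGKM2,CFL}. As in
\cite{DSW,CFL}, we vary the bubbles without introducing coefficients in front of them. Proving
linear estimates by normalization and weak limits is customary in Lyapunov-Schmidt reductions;
see for example \cite{DSW}. A pointwise limit of the tails, in the ball model, appears as a
heuristic in \cite[Remark 4.1]{BGKM2}. What we add is the reduction to the function $W$ and the
treatment of both estimates in one limit.
\end{itemize}

Section \ref{basics} introduces the half-space model and the facts we need about one bubble.
Section \ref{interaction} contains three short computations. Theorem \ref{main} is proved in
Section \ref{proof}. The decay of the bubble is derived in the Appendix.

\subsection{Notations}
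We write $X\lesssim Y$ if $X\leq CY$ with $C=C(n,\la,p,N)$, and $X\approx Y$ if
$X\lesssim Y\lesssim X$. Integrals with no indicated domain, and $L^q$-norms, are taken over the
whole hyperbolic space with respect to ${\rm d}v$. The space $H^{-1}$ is normed as the dual of
$(H^1,\|\cdot\|_\la)$; an equivalent norm only changes $C$. From now on we assume \eqref{H1} and
$p>2$.

\section{Basics on the hyperbolic space}\label{basics}

\subsection{The half-space model}
Theorem \ref{main} does not depend on the model. We therefore replace $\bn$ by the isometric space
\[
\hn=\{x=(x',x_n)\in\R^{n-1}\times(0,\infty)\},\qquad
{\rm d}s^2=x_n^{-2}\,{\rm d}x^2,\qquad {\rm d}v=x_n^{-n}\dx,
\]
and write $\Delta$ for its Laplace-Beltrami operator. We call $h(x)=x_n$ the \emph{height} of $x$
and put $o=(0,\dots,0,1)$. The distance is given by (see \cite[Chapter 4]{Ra})
\begin{equation}\label{dist}
\cosh d(x,z)=\frac{|x'-z'|^2+x_n^2+z_n^2}{2x_nz_n}.
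\end{equation}
In particular $d(o,\mu o)=|\log\mu|$ for $\mu>0$, and
\begin{equation}\label{dist2}
e^{-d(x,z)}\leq\frac{x_n}{z_n},\qquad e^{-d(x,o)}\leq\frac{2x_n}{1+|x|^2}.
\end{equation}
The map $T_z(x)=(z',0)+z_nx$ is an isometry with $T_z(o)=z$ and $h(T_z^{-1}w)=h(w)/h(z)$. Any two
pairs of points at the same distance are related by an isometry. Composition with an isometry
preserves all the norms we use and sends bubbles to bubbles.

\subsection{The bubble and its linearization}
The following standard asymptotics are proved in the Appendix.

\begin{lemma}\label{decay}
There is $A>0$ such that $e^{cr}U(r)\to A$ as $r\to\infty$. Moreover $U(r)\approx e^{-cr}$ and
$|U'(r)|\lesssim U(r)$ for all $r\geq0$.
\end{lemma}

Write $\calu=\calu[o]$. Since the distance is $1$-Lipschitz, Lemma \ref{decay} gives
\begin{equation}\label{dom}
\calu[z]+|\partial_{z_j}\calu[z]|\lesssim\calu\qquad\text{if }d(z,o)\leq1,\quad 1\leq j\leq n.
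\end{equation}
By dominated convergence and invariance under isometries, $z\mapsto\calu[z]^p$ is a $C^1$ map into
$L^2$. Hence $z\mapsto\calu[z]=(-\Delta-\la)^{-1}(\calu[z]^p)$ is a $C^1$ map into $H^1$. We define
\[
Z_j=\partial_{z_j}\calu[z]\big|_{z=o},\qquad
B(\phi,\psi)=\langle\phi,\psi\rangle_\la-p\int\calu^{p-1}\phi\psi\dv .
\]

\begin{theorema}[{Ganguly and Sandeep \cite[Theorem 1.1]{GS}}]\label{nondeg}
Assume \eqref{H1}. A function $\phi\in H^1$ satisfies $B(\phi,\psi)=0$ for every $\psi\in H^1$ if
and only if $\phi\in\operatorname{span}\{Z_1,\dots,Z_n\}$.
\end{theorema}

In \cite{GS} the kernel is described in the ball model, as the span of the derivatives of the
bubble along hyperbolic translations. This span is the image of the differential of
$z\mapsto\calu[z]$ at the centre, so it does not depend on the coordinates.

\section{Interaction of bubbles}\label{interaction}

\begin{lemma}\label{W}
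The function $W=\calu^{p-1}x_n^c$ belongs to $L^2$, and $\int WZ_n\dv>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{decay} and \eqref{dist2}, $\calu\lesssim x_n^c(1+|x|^2)^{-c}$. Since
$2cp>2(n-1)>n$ and $p>2$,
\[
\int W^2\dv\lesssim\int_{\{x_n>0\}}\frac{x_n^{2cp-n}}{(1+|x|^2)^{2c(p-1)}}\dx
\leq\int_{\R^n}\frac{{\rm d}x}{(1+|x|^2)^{\frac n2+c(p-2)}}<\infty .
\]
In particular $\calu^px_n^c=W\calu$ is integrable. As $x\mapsto\mu x$ is an isometry,
$\calu[\mu o](x)=\calu(x/\mu)$ and
\[
\int\calu[\mu o]^p\,x_n^c\dv=\mu^c\int\calu^p\,x_n^c\dv .
\]
By \eqref{dom} we may differentiate at $\mu=1$. This gives $p\int WZ_n\dv=c\int W\calu\dv>0$.
\end{proof}

\begin{lemma}\label{two}
For all $z,w\in\hn$,
\[
\big\|\calu[z]^{p-1}\calu[w]\big\|_{L^2}\lesssim e^{-c\,d(z,w)},\qquad
0<\langle\calu[z],\calu[w]\rangle_\la=\int\calu[z]^p\,\calu[w]\dv\lesssim e^{-c\,d(z,w)}.
\]
\end{lemma}

\begin{proof}
Let $r=d(z,w)$. After an isometry, $z=o$ and $w=e^ro$. Lemma \ref{decay} and \eqref{dist2} give
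$\calu[w]\lesssim e^{-cr}x_n^c$, so that $\calu^{p-1}\calu[w]\lesssim e^{-cr}W$. The first claim
now follows from Lemma \ref{W}. The second follows from the first, by \eqref{eq} and the
Cauchy-Schwarz inequality.
\end{proof}

\begin{lemma}\label{tail}
Fix $x\in\hn$, and let $w$ run through a sequence with $d(o,w)\to\infty$. Then
$e^{c\,d(o,w)}\calu[w](x)$ is bounded. If $h(w)\geq1$ along the sequence, then
\[
e^{c\,d(o,w)}\,\calu[w](x)\longrightarrow A\,x_n^c .
\]
\end{lemma}

\begin{proof}
Boundedness follows from Lemma \ref{decay} and $d(o,w)-d(x,w)\leq d(o,x)$. If $w_n\geq1$, then
$1+|w|^2=2w_n\cosh d(o,w)\to\infty$. Hence, by \eqref{dist},
\[
\frac{\cosh d(o,w)}{\cosh d(x,w)}=x_n\,\frac{1+|w|^2}{|x'-w'|^2+x_n^2+w_n^2}\longrightarrow x_n .
\]
Both distances tend to infinity, so $e^{d(o,w)-d(x,w)}\to x_n$. It remains to use
$e^{c\,d(x,w)}\calu[w](x)\to A$.
\end{proof}

\section{Proof of the main stability theorem}\label{proof}

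For $\bz=(z_1,\dots,z_N)\in(\hn)^N$ put
\[
\sigma_{\bz}=\sum_{i=1}^N\calu[z_i],\qquad Q(\bz)=\max_{i\neq k}e^{-c\,d(z_i,z_k)},
\]
with $Q(\bz)=0$ if $N=1$. By Lemma \ref{two}, it suffices to find $\delta$ and $C$ such that every
$u$ as in Theorem \ref{main} satisfies $\|u-\sigma_\bz\|_\la+Q(\bz)\leq C\,\Gamma(u)$ for some $\bz$.

Suppose that this is impossible. Then for each integer $m\geq1$ there are $u$ and $\tilde\bz$ with
\begin{equation}\label{contra}
\|u-\sigma_{\tilde\bz}\|_\la\leq\frac1m,\qquad Q(\tilde\bz)\leq\frac1m,\qquad
m\,\Gamma(u)<\|u-\sigma_\bz\|_\la+Q(\bz)\quad\text{for every }\bz .
\end{equation}
The dependence on $m$ is not displayed, and all limits are taken as $m\to\infty$.

\medskip
\noindent\textbf{Step 1: Choice of the centres.}
Let $\bz$ minimize $\|u-\sigma_\bz\|_\la$ over the compact set on which $d(z_i,\tilde z_i)\leq1$ for
all $i$. Relabel the bubbles so that
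\begin{equation}\label{order}
h(z_1)\leq h(z_2)\leq\dots\leq h(z_N).
\end{equation}
Write $\calu_i=\calu[z_i]$, $\tilde\calu_i=\calu[\tilde z_i]$, $\sigma=\sigma_\bz$, $Q=Q(\bz)$, and set
\[
\rho=u-\sigma,\qquad t=\|\rho\|_\la+Q .
\]
We have $\|\rho\|_\la\leq1/m$ and $Q\leq e^{2c}/m$. Together with \eqref{contra}, this gives $t>0$,
$t\to0$ and $\Gamma(u)/t\to0$.

The minimum is interior for large $m$. Indeed $\|\sigma_{\tilde\bz}-\sigma\|_\la\leq2/m$, and all
bubbles have the same norm. Applying Lemma \ref{two} to the terms with $k\neq i$, we get
\[
\tfrac12\|\tilde\calu_i-\calu_i\|_\la^2=\langle\tilde\calu_i-\calu_i,\tilde\calu_i\rangle_\la
=\langle\sigma_{\tilde\bz}-\sigma,\tilde\calu_i\rangle_\la+O(1/m)\longrightarrow0 .
\]
If $d(z_i,\tilde z_i)=1$, the left side equals a positive constant independent of $m$. So
$d(z_i,\tilde z_i)<1$ for large $m$.

For a function $f$, let $f^{(i)}=f\circ T_{z_i}$ be $f$ recentred at $z_i$. Then
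$\calu_i^{(i)}=\calu$, and differentiating with respect to the $i$-th centre gives
\begin{equation}\label{orth}
\langle\rho^{(i)},Z_j\rangle_\la=0,\qquad 1\leq i\leq N,\quad1\leq j\leq n .
\end{equation}

\medskip
\noindent\textbf{Step 2: The limit equations.}
Define
\[
\phi=\frac\rho t,\qquad g=\frac1t\Big(\sigma^p-\sum_i\calu_i^p\Big),\qquad
R=|u|^{p-1}u-\sigma^p-p\sigma^{p-1}\rho .
\]
At a point where $\calu_i$ is the largest of the bubbles, the mean value theorem gives
$0\leq tg\leq\sigma^p-\calu_i^p\leq p(N\calu_i)^{p-1}\sum_{k\neq i}\calu_k$. Hence, by Lemma \ref{two},
\begin{equation}\label{g}
\|g\|_{L^2}\lesssim Q/t\leq1 .
\end{equation}
Taylor's formula gives $|R|\lesssim\sigma^{p-2}\rho^2+|\rho|^p$. By \eqref{PS} and H\"older's
inequality,
\[
\|R\|_{H^{-1}}\lesssim\|R\|_{L^{(p+1)/p}}\lesssim\|\rho\|_\la^2+\|\rho\|_\la^p=o(t).
\]
Since each $\calu_i$ solves \eqref{eq}, we have
\[
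-\Delta\rho-\la\rho-p\sigma^{p-1}\rho=tg+R-\big(\Delta u+\la u+|u|^{p-1}u\big).
\]
Dividing by $t$, we obtain, uniformly in $\psi\in H^1$,
\begin{equation}\label{lin}
\langle\phi,\psi\rangle_\la-p\int\sigma^{p-1}\phi\psi\dv=\int g\psi\dv+o(1)\|\psi\|_\la .
\end{equation}

We have $\|\phi\|_\la\leq1$ and \eqref{g}. Passing to a subsequence, we may thus assume that for
all $i$ and all $k\neq i$,
\[
\phi^{(i)}\rightharpoonup\phi_i\ \text{ in }H^1,\qquad
g^{(i)}\rightharpoonup g_i\ \text{ in }L^2,\qquad
\frac{e^{-c\,d(z_i,z_k)}}{t}\to a_{ik}=a_{ki}\in[0,1].
\]
The functions $\sigma^{(i)}$ are uniformly bounded and converge pointwise to $\calu$. So for fixed
$\psi\in H^1$, dominated convergence gives $(\sigma^{(i)})^{p-1}\psi\to\calu^{p-1}\psi$ in $L^2$.
Testing \eqref{lin} with $\psi\circ T_{z_i}^{-1}$ and passing to the limit, we find
\begin{equation}\label{limit}
B(\phi_i,\psi)=\int g_i\psi\dv\qquad\text{for all }\psi\in H^1,\quad 1\leq i\leq N .
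\end{equation}

\medskip
\noindent\textbf{Step 3: The interaction is $o(t)$.}
We claim that all the $a_{ik}$ vanish. If not, let $i$ be the smallest index for which
$a:=\sum_{k\neq i}a_{ik}$ is positive. For $k\neq i$ we have $\calu_k^{(i)}=\calu[w_k]$, where
$w_k=T_{z_i}^{-1}z_k$ and $d(o,w_k)=d(z_i,z_k)\to\infty$.

If $k<i$, then $a_{ik}=a_{ki}=0$ by the choice of $i$. If $k>i$, then $h(w_k)\geq1$ by
\eqref{order}. In both cases Lemma \ref{tail} gives $\calu[w_k]/t\to A\,a_{ik}\,x_n^c$ pointwise.
Thus $s=\sum_{k\neq i}\calu[w_k]$ satisfies $s/t\to Aa\,x_n^c$, and since $t\to0$,
\[
g^{(i)}=\frac{(\calu+s)^p-\calu^p}{t}-t^{p-1}\sum_{k\neq i}\Big(\frac{\calu[w_k]}{t}\Big)^p
\longrightarrow pAa\,W\qquad\text{pointwise}.
\]
The pointwise limit and the weak $L^2$-limit coincide, so $g_i=pAa\,W$. Now take $\psi=Z_n$ in
\eqref{limit}. By Theorem \ref{nondeg} and Lemma \ref{W},
\[
0=B(\phi_i,Z_n)=pAa\int WZ_n\dv>0 .
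\]
This contradiction proves the claim, that is, $Q/t\to0$.

\medskip
\noindent\textbf{Step 4: The remainder is $o(t)$.}
By Step 3 and \eqref{g}, $\|g\|_{L^2}\to0$. Hence $g_i=0$ for every $i$. By \eqref{limit} and
Theorem \ref{nondeg}, $\phi_i$ lies in the span of $Z_1,\dots,Z_n$. By \eqref{orth} it is also
orthogonal to this span, so $\phi_i=0$.

Rellich's theorem now gives $\phi^{(i)}\to0$ in $L^2_{\rm loc}$. As $\phi^{(i)}$ is bounded in $L^2$
and $\calu$ tends to zero at infinity, it follows that
\[
\int\sigma^{p-1}\phi^2\dv\lesssim\sum_{i=1}^N\int\calu^{p-1}\big(\phi^{(i)}\big)^2\dv\longrightarrow0 .
\]
Taking $\psi=\phi$ in \eqref{lin}, we conclude that $\|\phi\|_\la\to0$. Therefore
\[
1=\|\phi\|_\la+Q/t\longrightarrow0,
\]
which is absurd. Theorem \ref{main} is proved. \hfill$\square$

\begin{remark}
The exponent $p=2$ is exactly the threshold for Lemma \ref{W}. On the cone
$\{|x'|\leq x_n,\ x_n\geq1\}$ one has $W^2x_n^{-n}\approx|x|^{-n-2c(p-2)}$, so $W\notin L^2$ when
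$p\leq2$. This agrees with the counterexamples of \cite[Sections 9--10]{BGKM2}, which we do not
reprove here.
\end{remark}

\appendix
\section{Decay of the hyperbolic bubble}

Sharp decay estimates for $U$ are known; see \cite{DS} and, for the critical exponent, \cite{WYY}.
For completeness we deduce Lemma \ref{decay} from the following form of Levinson's theorem
\cite[Chapter 3, Theorem 8.1]{CL}.

\begin{theorema}\label{lev}
Let $M$ be a real square matrix with simple real eigenvalues $\mu_j$ and corresponding eigenvectors
$v_j$. Let $E$ be a continuous, integrable, real matrix function on $[1,\infty)$. Then the system
$Y'=(M+E(r))Y$ has a basis of solutions $Y_j$ such that $e^{-\mu_jr}Y_j(r)\to v_j$ as $r\to\infty$.
\end{theorema}

\begin{proof}[Proof of Lemma \ref{decay}]
Since $U$ is decreasing, $U(r)^2$ times the volume of a ball of radius $r$ is at most
$\|\calu\|_{L^2}^2$. Hence $U(r)\lesssim e^{-(n-1)r/2}$. In geodesic polar coordinates,
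\eqref{eq} reads
\[
U''+(n-1)U'+\la U=-(n-1)(\coth r-1)\,U'-U^{p-1}\,U .
\]
The coefficients $\coth r-1$ and $U^{p-1}$ on the right are integrable on $[1,\infty)$. The
characteristic roots of the left side are $-c$ and $-\bar c$, where
$\bar c=n-1-c<\frac{n-1}{2}<c$. By Theorem \ref{lev}, there are constants $A,\bar A$ with
\[
(U,U')=AY_1+\bar AY_2,\qquad e^{cr}Y_1\to(1,-c),\qquad e^{\bar cr}Y_2\to(1,-\bar c).
\]
The bound $U\lesssim e^{-(n-1)r/2}$ forces $\bar A=0$, and then $A>0$ because $U>0$. Thus
$e^{cr}(U,U')\to(A,-cA)$. The remaining assertions follow, since $U$ is positive and of class
$C^1$ on $[0,\infty)$.
\end{proof}

\end{document}
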